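# Dynamic Pricing with Limited Price Changes: The Optimal Regret-Adjustment Tradeoff Curve

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a seller who prices a finite stock over a season of length $T$ under known Poisson demand, and who may change prices at most $k$ times. The two extremes are well understood: a fixed price loses order $\sqrt T$, while continual re-solving comes within $O(1)$ of the optimal policy. We determine the tradeoff between them. For every nondegenerate network and every $k$, the optimal regret is
$$(k+2)\big(T^{1/(k+2)}-1\big)-\log T$$
up to constant factors and an additive constant, even when the changes are timed adaptively. Thus one change gives regret $\Theta(T^{1/3})$, and order $\log^2T$ changes are necessary and sufficient for bounded regret. For a single product we also find the exact leading constant in every regime where the regret diverges.

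## 1 Introduction

Changing a price is costly. Shelves must be relabeled, sales channels must be updated, and customers dislike frequent revisions. Many sellers therefore cap the number of changes in a season [12, 14]. Yet price changes are also how a seller corrects for demand that has run ahead of or behind plan.

As a simplified example (the full model is in Section 3), take a retailer with $cT$ units of one product and a season of length $T$. If demand were deterministic, she would post the price that sells $c$ units per unit time and never revise it. With Poisson demand, this price loses order $\sqrt T$ [8]. If she continually resets the sales rate to remaining stock divided by remaining time, she loses only $O(1)$ against the optimal policy [15].

Sellers operate between these extremes. The best use of even a single price change has been studied since Feng and Gallego [7], and good heuristics with infrequent changes are known [5, 10]. To our knowledge, however, the optimal regret was not known for any fixed $k\ge1$. Neither was the number of changes needed for bounded regret. We settle both questions.

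### 1.1 Overview of our Contributions

Let $\mathrm{Reg}_k(T)$ be the smallest regret of a policy with at most $k$ price changes, measured against the optimal unrestricted policy. Put
$$z_k=\frac{\log T}{k+2},\qquad F(z)=e^z-1-z,\qquad F^*(z)=U^{-1}(z)-z,$$
where
$$U(w)=\int_0^1\frac{1-e^{-sw/2}}{s\sqrt{1-s}}\,ds .$$

**Informal Theorem** (see Theorems 4.1, 6.1 and 7.1). *Under standard regularity conditions, there is an explicit instance constant $a>0$ such that the following hold.*

1. *(Any network, any budget.) $\mathrm{Reg}_k(T)$ is of order $(k+2)F(z_k)$, up to an additive constant and uniformly in $k$.*
2. *(One resource, growing budget.) If $k\to\infty$ and $k=o(\log^2T)$, then $\mathrm{Reg}_k(T)\sim a(k+2)F^*(z_k)$.*
3. *(One product, fixed budget.) $\mathrm{Reg}_k(T)\sim K_kT^{1/(k+2)}$, with $K_k$ in closed form.*

| Number of changes | Optimal regret |
|---|---|
| fixed $k$ | $\Theta(T^{1/(k+2)})$ |
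| $k=\Theta(\log T)$ | $\Theta(\log T)$ |
| $\log T\ll k\ll\log^2T$ | $\Theta(\log^2T/k)$, and $\sim a\log^2T/(6k)$ for one resource |
| $k=\Omega(\log^2T)$ | $O(1)$ |

For intuition, suppose the retailer has one change and uses it when time $\ell$ remains. By then her stock is off plan by about $\sqrt T$. Absorbing this error over time $\ell$ costs about $T/\ell$, and the noise that arrives afterwards costs about $\sqrt\ell$. The two balance at $\ell=T^{2/3}$, which gives regret $T^{1/3}$.

The main difficulty is to show that no policy does better. A policy may bias its prices, influence the variance of demand, and save changes on favorable sample paths. Moreover, for large $k$ the regret is much smaller than the logarithmic gap between the optimal policy and its deterministic relaxation.

We first show that the regret of *every* policy is comparable to a quadratic tracking error. We then construct a bounded potential that limits how much tracking error one price change can remove. The same potential identifies a band around the sales plan. For one resource and a growing budget, it is asymptotically optimal to reprice whenever the stock leaves this band, keeping a few changes in reserve.

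### 1.2 Other Motivating Examples

**Fare filing.** A carrier sells itineraries that share seats on several legs, and revises its published fares a limited number of times. This is the network case.

**Event ticketing.** Several ticket types draw on one venue capacity, and prices are revised in a few waves. This is the case of one resource and many products.

## 2 Related Work

**Pricing with Inventory Constraints.** The model, the fluid upper bound and the $O(\sqrt T)$ guarantee for fixed prices are due to Gallego and van Ryzin [8, 9]. Jasin [10] proved that re-solving loses $O(\log T)$ against the fluid bound. Wang and Wang [15] showed that this gap is unavoidable and that re-solving in every period has $O(1)$ regret. Atar and Reiman [3] study the diffusion limit. Following stock per unit of remaining time until it leaves a neighborhood of its initial value, as we do in Section 3, is the method of [10, 15].

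**Infrequent Price Changes.** The closest results are those of Jasin [10] and Chen, Jasin and Duenyas [5], who show that strong guarantees against the fluid bound survive infrequent updating. Geometric update calendars come from this line of work and from [11], and we claim no novelty for them. Our contributions are the lower bounds for all adaptive policies, the comparison with the optimal policy below the logarithmic scale, and the exact constants.

Feng and Gallego [7] characterize the timing of one switch between given prices. Netessine [12] treats limited changes with deterministic demand, and Ahn et al. [1] treat state-dependent demand.

**Infrequent Re-solving.** In accept/reject models with finitely many customer types, solving a linear program $M$ times gives regret roughly $T^{2^{-M}}$ [11, 13]. Our lower bounds show that price changes buy far less.

**Learning with Limited Switches.** Cheung, Simchi-Levi and Wang [6] and Simchi-Levi, Xu and Zhao [14] study switching budgets when demand is unknown. For known demand and a finite price menu, [14] finds the budget that separates linear regret from $\tilde O(\sqrt T)$.

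**Event-Triggered Control.** Acting when an error reaches a threshold is classical in menu-cost models [4]. Åström and Bernhardsson [2] showed that it improves on periodic control of Brownian motion by a factor of three. That factor reappears here as $\lim_{z\to0}F(z)/F^*(z)$.

## 3 Preliminaries

We write $x\wedge y=\min(x,y)$. Constants $C$ depend on the instance but not on $T$, $k$ or the policy. The notation $\asymp$ means equality up to such constant factors.

### 3.1 Model and Assumptions

There are $n$ products and $m$ resources. A sale of product $j$ consumes column $A_j$ of $A\in\mathbb R_+^{m\times n}$. The horizon is $T\ge2$ and the initial stock is $cT$, where $c$ has positive entries.

Price vectors correspond one-to-one to demand rates $\lambda$ in a compact convex set $\Lambda\subset\mathbb R^n_+$ that contains $0$. At rate $\lambda$, product $j$ sells according to a Poisson process of intensity $\lambda_j$. Expected revenue accrues at rate $r(\lambda)\ge0$, with $r(0)=0$.

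A policy is a predictable, possibly randomized process $\lambda_t\in\Lambda$. The initial price is free, and each later change of $\lambda_t$ counts once. From the first time some product cannot be supplied, unavailable products must have rate zero, and further changes are not counted. All results also hold if the sale simply ends at that time.

The *fluid program* is
$$V(b)=\max\{r(\lambda):\lambda\in\Lambda,\ A\lambda\le b\},$$
with maximizer $\lambda(b)$. The function $V$ is concave. By Jensen's inequality, the expected revenue from stock $x$ and remaining time $\tau$ is at most $\tau V(x/\tau)$.

**Assumptions.** The function $r$ is continuous and strongly concave. The point $\lambda^*=\lambda(c)$ is interior to $\Lambda$, and $r$ is $C^3$ near it. The matrix $A$ has rank $m$, and all resource constraints have positive multipliers at $\lambda^*$.

Applying the implicit function theorem to the optimality conditions shows that, for $b$ near $c$, the map $\lambda(b)$ is $C^2$, the function $V$ is $C^3$ with negative definite Hessian, and
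$$A\lambda(b)=b,\qquad \nabla r(\lambda(b))=A^\top\nabla V(b).$$
The constant in our results is
$$a=-\tfrac12\sum_j\lambda_j^*A_j^\top\nabla^2V(c)A_j>0 .$$

**Additional Notation.** Let $X_t$ be the stock and $\tau=\tau_t=T-t$ the remaining time. Put
$$b_t=X_t/\tau,\qquad D_t=|b_t-c|,\qquad e_t=b_t-A\lambda_t,\qquad Z_t=\tau e_t .$$
Thus $Z_t$ is the projected final surplus at current prices. Between price changes it evolves as a compensated Poisson martingale.

Fix a small $\delta>0$ so that the smoothness above holds within $4\delta$ of $c$, and fix a large constant $\tau_0$. Let $\sigma$ be the first time that $D_t\ge\delta$ or $\tau=\tau_0$. For $\tau_0$ large, no stockout occurs before $\sigma$, and $D_t\le2\delta$ on $[0,\sigma]$. We may assume $T>\tau_0$. All constants below are uniform over initial stock rates within $2\delta$ of $c$.

### 3.2 Regret as Tracking Error

Define the cost of using rate $\lambda_t$ instead of $\lambda(b_t)$ by
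$$\Delta_t=V(b_t)-r(\lambda_t)-\nabla V(b_t)\cdot e_t .$$
This is the gap at $\lambda_t$ between $r$ and its tangent plane at $\lambda(b_t)$. Before $\sigma$ we therefore have
$$\Delta_t\asymp|\lambda_t-\lambda(b_t)|^2,\qquad |e_t|^2\le C\Delta_t. \tag{1}$$
The *tracking error* of a policy is $\mathcal E=\mathbb E\int_0^\sigma\Delta_t\,dt$. We also use $\mathcal E_4=\mathbb E\int_0^\sigma|e_t|^4dt$, which is at most $C\mathcal E$.

Let $\mathcal G$ be the generator of $(t,X_t)$ at the current rate. For $\psi\in C^3$, Taylor's theorem gives
$$\mathcal G[\tau\psi(b)]=-\psi(b)+\nabla\psi(b)\cdot e+\frac1{2\tau}\sum_j\lambda_jA_j^\top\nabla^2\psi(b)A_j+O(\tau^{-2}). \tag{2}$$

**Lemma 3.1 (Stability).** *For every policy, every stopping time $\rho\le\sigma$ and every $N\ge1$,*
$$\mathbb E[\tau_\rho D_\rho^4]+\mathbb E\int_0^\sigma D_t^4\,dt+\mathbb E\tau_\sigma\le C(1+\mathcal E_4), \tag{3}$$
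$$\mathbb E\int_0^\sigma\mathbf 1\{\tau\ge N\}\,\frac{|\lambda_t-\lambda^*|+D_t}{\tau}\,dt\le C\big(1+\sqrt{\mathcal E/N}\big). \tag{4}$$

*Proof.* By (2) and Young's inequality,
$$\mathcal G[\tau D^4]\le-D^4+4D^3|e|+CD^2/\tau+C\tau^{-2}\le-\tfrac12D^4+C|e|^4+C\tau^{-2}.$$
Dynkin's formula bounds the first two terms of (3). The third follows from $\tau_\sigma\le\tau_0+\delta^{-4}\tau_\sigma D_\sigma^4$.

For (4), note that $|\lambda_t-\lambda^*|\le C(\sqrt{\Delta_t}+D_t)$. By Cauchy–Schwarz, $\sqrt{\Delta_t}$ contributes at most $C\sqrt{\mathcal E/N}$. By Hölder's inequality and (3), $D_t$ contributes at most $C((1+\mathcal E)/N)^{1/4}$. ∎

**Proposition 3.2.** *The optimal unrestricted revenue is $TV(c)-a\log T+O(1)$. The regret of every policy $\pi$ satisfies*
$$\mathcal E-C(1+\sqrt{\mathcal E})\ \le\ \mathrm{Reg}(\pi)\ \le\ \mathcal E+C(1+\sqrt{\mathcal E}+\mathcal E_4). \tag{5}$$

*Proof.* Write $r(\lambda_t)+\mathcal G[\tau V(b)]=-\Delta_t-J_t$. Concavity of $V$ gives $J_t\ge0$, and (2) gives
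$$J_t=\frac a\tau+O\Big(\frac{|\lambda_t-\lambda^*|+D_t}{\tau}+\tau^{-2}\Big).$$
For any stopping time $\rho\le\sigma$, Dynkin's formula yields
$$TV(c)-\mathrm{Rev}(\pi)=\mathbb E\Big[\int_0^\rho(\Delta_t+J_t)\,dt+R_\rho\Big]. \tag{6}$$
Here $R_\rho$ is $\tau_\rho V(b_\rho)$ minus the conditional expected revenue after $\rho$, so $0\le R_\rho\le C\tau_\rho$.

Take $\rho=\sigma$. By (3), $0\le\mathbb E\log\tau_\sigma\le\log(C(1+\mathcal E))$. Together with (4) for $N=1$, this shows that $TV(c)-a\log T-\mathrm{Rev}(\pi)$ lies between the two bounds in (5).

The lower of these bounds is at least $-C$. The policy that uses $\lambda_t=\lambda(b_{t-})$ until $\sigma$ has $\mathcal E=\mathcal E_4=0$. This proves the first claim, and (5) follows. ∎

**One resource.** When $m=1$, put $H=-V''(c)$. Given $\varepsilon>0$, take $\delta$ so small that $|V''+H|\le\varepsilon H$ within $2\delta$ of $c$. Since $r(\lambda)\le V(A\lambda)$ and $V$ is concave, before $\sigma$ we have
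$$\Delta_t\ge(1-\varepsilon)\tfrac H2\,(e_t^2\wedge\delta^2). \tag{7}$$
If $\lambda_t=\lambda(b')$ with $|b'-c|\le\delta$, then $r(\lambda_t)=V(b')$, so also
$$\Delta_t\le(1+\varepsilon)\tfrac H2\,e_t^2. \tag{8}$$
When $\delta$ and $\tau_0$ depend on $\varepsilon$, so do the constants in (3)–(5). We write $C_\varepsilon$ for such constants.

## 4 Lower Bounds

**Theorem 4.1.** *For all $k\ge0$ and $T\ge2$,*
$$\mathrm{Reg}_k(T)\ge C^{-1}(k+2)F(z_k)-C .$$
*If $m=1$, then for every $\varepsilon>0$,*
$$\mathrm{Reg}_k(T)\ge(1-\varepsilon)\,a(k+2)F^*(z_k)-C_\varepsilon T^{1/(k+2)} .$$

The proof follows the standardized surplus of the first resource,
$$y_t=\frac{Z_{1,t}}{\sqrt{v\tau}},\qquad v=\sum_j\lambda_j^*A_{1j}^2 .$$
Note that $y_t^2/\tau=e_{1,t}^2/v$, and that $a=Hv/2$ when $m=1$. Put $\eta_j=A_{1j}/\sqrt{v\tau}$. While prices are unchanged,
$$\mathcal Gf(y)=\frac{yf'(y)}{2\tau}+\sum_j\lambda_j\big[f(y-\eta_j)-f(y)+\eta_jf'(y)\big], \tag{9}$$
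and $\tau\sum_j\lambda_j\eta_j^2=1+O(|\lambda-\lambda^*|)$. So $\tau\mathcal G$ is close to the operator
$$\mathcal Af=\tfrac12f''+\tfrac12yf' .$$

We need the following calculus facts, which are proved in Appendix A. Here $\gamma$ is Euler's constant.

**Lemma 4.2.** *Let $u(y)=U(y^2)$ and $g(y)=y^2-u(y)$.*

* *(a) $\mathcal Au=1$ and $\mathcal Ag=y^2$.*
* *(b) $U$ is increasing and concave, with $U'(0)=1$, $U'(w)\asymp1/(1+w)$ and $U(w)=\log(1+w)+O(1)$.*
* *(c) Each of $u'^2$, $|u''|$ and $|u'''|$ is at most $C/(1+y^2)$.*
* *(d) $0\le g''\le2y^2$, and $g(y)/y^4$ decreases from $1/6$ as $|y|$ increases.*
* *(e) $F^*(z)\sim z^2/6$ as $z\to0$ and $F^*(z)\sim e^{z-\gamma}/2$ as $z\to\infty$. Also $F^*\asymp F$ and $(\log F^*)'(z)\le C/(z\wedge1)$.*

The next lemma is the core of the argument. It holds for every $z>0$, so we can choose $z$ afterwards.

**Lemma 4.3 (Value of a Price Change).** *Fix $z>0$ and $M\ge1$. Let $h^2=U^{-1}(z)$ and $N=1/U'(h^2)$, so that $N\ge1$ and $N\asymp1+h^2\asymp e^z$. Let $\rho=\sigma\wedge(T-MN)^+$. Every policy with at most $k$ changes satisfies*
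$$\mathbb E\int_0^\rho\frac{y_t^2\wedge h^2}{\tau}\,dt\ \ge\ (k+1)F^*(z)+(N-1)(k+2)(z_k-z)-C_M\big(N+\sqrt{N\mathcal E}\big).$$

*Proof.* Define the potential
$$\Psi(y)=N\,U(y^2\wedge h^2)-y^2\wedge h^2 .$$
The concave function $NU(w)-w$ is maximized at $w=h^2$. Hence $\Psi$ is $C^1$ and
$$0\le\Psi\le P:=Nz-h^2=(N-1)z-F^*(z).$$

Let $\Gamma(y)=N-1-y^2\wedge h^2-\tfrac12y\Psi'(y)$. On $(-h,h)$, Lemma 4.2(a) gives $\Gamma=\tfrac12\Psi''=\tfrac N2u''-1$. Outside this interval, $\Psi''=0$ and $\Gamma$ equals the constant
$$\tfrac12\Psi''(h-)=2Nh^2U''(h^2)\le0 .$$
So $\tfrac12\Psi''\ge\Gamma$ almost everywhere. By Lemma 4.2(c), $\Gamma$ is bounded by $CN$ and is $CN$-Lipschitz.

Each bracket in (9) now satisfies
$$\Psi(y-\eta)-\Psi(y)+\eta\Psi'(y)=\int_0^\eta(\eta-s)\Psi''(y-s)\,ds\ge\eta^2\big(\Gamma(y)-CN\eta\big).$$
It follows that
$$\tau\,\mathcal G\Psi\ge N-1-y^2\wedge h^2-CN\big(|\lambda-\lambda^*|+\tau^{-1/2}\big).$$

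The interval $[0,\rho]$ splits into at most $k+1$ intervals of constant prices. On each of them $\Psi(y_t)$ rises by at most $P$, whatever price was chosen. Dynkin's formula and (4) give
$$(k+1)P\ge(N-1)\,\mathbb E\log\frac T{\tau_\rho}-\mathbb E\int_0^\rho\frac{y_t^2\wedge h^2}\tau\,dt-C\big(N+\sqrt{N\mathcal E}\big).$$
Finally, $\tau_\rho\le MN+\tau_\sigma$. By Jensen's inequality and (3),
$$\mathbb E\log\tau_\rho\le\log\big(MN+C(1+\mathcal E)\big)\le z+C_M\big(1+\sqrt{\mathcal E/N}\big).$$
Substituting this bound, the value of $P$, and $\log T=(k+2)z_k$ proves the lemma. ∎

*Proof of Theorem 4.1.* Take $M=1$. By (1), the left side of Lemma 4.3 is at most $C\mathcal E$. So there is a constant $C_1$ such that, for all $z>0$,
$$C_1(\mathcal E+N)\ge(k+1)F^*(z)+(N-1)(k+2)(z_k-z). \tag{10}$$
Let $k_0$ be a sufficiently large constant.

**Case 1: $k\ge k_0$.** Take $z=z_k$. Since $N\le C(1+F^*(z))$ and $F^*\asymp F$, inequality (10) gives $\mathcal E\ge C^{-1}(k+2)F(z_k)-C$.

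**Case 2: $k<k_0$.** The same bound is trivial when $z_k$ is below any given constant. Otherwise take $z=z_k-2C_1$, for which we may assume $N\ge2$. The right side of (10) is then at least $2C_1N$. Hence $\mathcal E\ge N\ge C^{-1}e^{z_k}$, and the same bound holds.

By (5), $\mathrm{Reg}(\pi)\ge\mathcal E/2-C$. This proves the first claim.

Now let $m=1$ and $z=z_k$. Choose $M=M(\varepsilon)$ so that $vh^2/\tau\le\delta^2$ whenever $\tau\ge MN$. Then (7) gives $\Delta_t\ge(1-\varepsilon)a(y_t^2\wedge h^2)/\tau$ before $\rho$. Lemma 4.3 implies
$$\mathcal E\ge(1-\varepsilon)a(k+1)F^*(z_k)-\varepsilon\mathcal E-C_\varepsilon N .$$
Apply (5), note that $N+F^*(z_k)\le CT^{1/(k+2)}$, and rescale $\varepsilon$. ∎

## 5 The Calendar and Band Policies

To *re-solve* at time $t$ is to switch to the rate $\lambda(b_t)$, which resets $Z_t$ to zero. Both policies below change prices only by re-solving. Neither makes a voluntary change from time $\sigma$ on.

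**Calendar$(j)$.** Suppose the policy starts with remaining time $\ell$, and let $z=\log\ell/(j+2)$. Re-solve immediately, and again at remaining times $\ell e^{-z},\dots,\ell e^{-jz}$.

The calendar spends a change even when sales are on plan. For one resource, the potential in Lemma 4.3 suggests waiting until $|y_t|$ reaches a threshold instead. The changes are then used up at a random time, so we hold a constant number in reserve.

**Band$(h,j)$.**

1. Start at rate $\lambda^*$.
2. Re-solve whenever $|y_t|\ge h$. Call each such time a *trigger*.
3. At trigger number $k-j$, start Calendar$(j)$, using that trigger's re-solve as its first.

This policy makes at most $k$ changes on every sample path.

## 6 Regret Bounds for the Two Policies

**Theorem 6.1.** *Calendar$(k)$, started at time $0$, has regret at most $C(k+2)F(z_k)+C$. If $m=1$, then for every $\varepsilon>0$,*
$$\mathrm{Reg}_k(T)\le(1+\varepsilon)\,a(k+2)F^*(z_k)+C_\varepsilon T^{1/(k+2)} .$$

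*Proof.* We begin with the calendar.

**Lemma 6.2.** *If Calendar$(j)$ starts at a stopping time $\rho<\sigma$, then the conditional expectation of $\int_\rho^\sigma\Delta_t\,dt$ is at most $C(j+2)F(z)+C$, where $z=\log\tau_\rho/(j+2)$.*

*Proof.* After re-solving at stock rate $b'$, we have $e_t=b_t-b'$. So (1) gives $\Delta_t\le C|Z_t|^2/\tau^2$.

Let $\ell_i=\tau_\rho e^{-iz}$. For $0\le i\le j$, the martingale $Z$ restarts from zero at remaining time $\ell_i$. Stopped at $\sigma$, it has second moment at most $C(\ell_i-\tau)$. The interval $\tau\in[\ell_{i+1},\ell_i]$ therefore contributes at most
$$C\int_{\ell_{i+1}}^{\ell_i}\frac{\ell_i-\tau}{\tau^2}\,d\tau=C\,F(z).$$
The time left after these intervals is $\ell_{j+1}=e^z\le C(1+F(z))$, and $\Delta_t$ is bounded. ∎

The first claim follows from Lemma 6.2 and (5). For the second, let $m=1$ and $z=z_k$, and let $\varepsilon$ be small. For $f\in C^3$ and $\tau_0$ large, (9) gives
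$$|\tau\mathcal Gf(y)-\mathcal Af(y)|\le C\delta|f''(y)|+C\tau^{-1/2}\sup_{|y'-y|\le1}|f'''(y')| \tag{11}$$
under the band policy before $\sigma$. The constant here does not depend on $\delta$.

**Choosing the band.** Let $\chi(y)=y^2/(3+y^2)$. Direct calculation gives
$$\mathcal A\chi=\frac{3(3+y^4)}{(3+y^2)^3}\ge\frac3{4(3+y^2)}.$$
Put $f=u-\varepsilon\chi$, which increases in $|y|$ by Lemma 4.2(b). Define $h>0$ by $f(h)=z$. Since $\chi\le1\wedge Cu$, we have $u(h)\le z+C\varepsilon(z\wedge1)$. Lemma 4.2 then gives
$$g(h)=F^*(u(h))\le(1+C\varepsilon)F^*(z),\qquad h^2\le Ce^z. \tag{12}$$

Each of $f'^2$, $|f''|$ and $|f'''|$ is at most $C/(1+y^2)$. Applying (11) to $e^{\beta f}$, for $0<\beta\le1$, gives
$$\tau\mathcal Ge^{\beta f}\le\beta e^{\beta f}\Big[1-\frac{3\varepsilon}{4(3+y^2)}+\frac{C(\beta+\delta+\tau_0^{-1/2})}{1+y^2}\Big].$$
Choose $\beta$, $\delta\le\varepsilon$ and $\tau_0$, depending on $\varepsilon$, so that the bracket is at most $1$ and (8) holds. Set $j=\lceil1/\beta\rceil$.

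If $k\le j$, the first claim already gives regret at most $C_\varepsilon e^z$. Otherwise run Band$(h,j)$. Let $\rho$ be the earlier of $\sigma$ and trigger number $k-j$.

**Cost of the reserve phase.** Let $n_t$ count the triggers up to time $t$, and consider
$$\exp\big(\beta\,[\,n_tz+f(y_t)-\log(T/\tau)\,]\big).$$
Between triggers its drift is nonpositive. At a trigger, $n_tz$ rises by $z$ while $f(y_t)$ falls by at least $z$. So this process is a supermartingale up to $\rho$.

Put $S=(k-j)z-\log(T/\tau_\rho)$. Then $\mathbb E[e^{\beta S};\,\rho<\sigma]\le1$ and $\log\tau_\rho=(j+2)z+S$. Since $1/(j+2)\le\beta$, Lemma 6.2 shows that the reserve phase contributes at most
$$C_\varepsilon\,\mathbb E\big[1+e^{z+S/(j+2)};\,\rho<\sigma\big]\le C_\varepsilon e^z$$
to each of $\mathcal E$ and $\mathcal E_4$.

**Cost of the band phase.** By (11) and Lemma 4.2,
$$\tau\mathcal Gg\ge(1-C\varepsilon)y^2-C\tau^{-1/2}.$$
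This phase has at most $k$ intervals of constant prices, and each starts with $g(y)=0$. Each ends with $|y|\le h$, unless it ends with a sale. In that case $|y|\le h+\eta$, where $\eta=C\tau^{-1/2}$.

Considering $\eta\le\varepsilon h$ and $\eta>\varepsilon h$ separately, Lemma 4.2(d) gives
$$g(h+\eta)\le(1+\varepsilon)^4g(h)+C_\varepsilon\tau^{-2}.$$
The sum of $\tau^{-2}$ over all sales up to $\sigma$ has bounded expectation. Dynkin's formula, (8) and (12) now give
$$\mathbb E\int_0^\rho\Delta_t\,dt\le(1+\varepsilon)a\,\mathbb E\int_0^\rho\frac{y_t^2}\tau\,dt\le(1+C\varepsilon)\,a\,kF^*(z)+C_\varepsilon .$$
In this phase $e_t^4\le C(1\wedge h^4/\tau^2)$. Its contribution to $\mathcal E_4$ is therefore at most $Ch^2\le Ce^z$.

Adding the two phases gives
$$\mathcal E\le(1+C\varepsilon)akF^*(z)+C_\varepsilon e^z,\qquad \mathcal E_4\le C_\varepsilon e^z .$$
Apply (5) with $C_\varepsilon\sqrt{\mathcal E}\le\varepsilon\mathcal E+C'_\varepsilon$, and rescale $\varepsilon$. ∎

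Theorems 4.1 and 6.1 prove part 1 of the Informal Theorem. For part 2, note that $T^{1/(k+2)}\le C(1+F^*(z_k))$ and $(k+2)F^*(z_k)\ge C^{-1}\log^2T/(k+2)$. The error terms are thus negligible when $k\to\infty$ and $k=o(\log^2T)$.

**Thresholds on the budget.** We have $(k+2)F(z_k)=(\log T)\,F(z_k)/z_k$. The ratio $F(z)/z$ is increasing, unbounded, and asymptotic to $z/2$ at zero. Hence $O(\log T)$ regret is achievable if and only if $k=\Omega(\log T)$. Likewise, $O(1)$ regret is achievable if and only if $k=\Omega(\log^2T)$.

## 7 Exact Constants for a Fixed Budget

We now treat the single-product model, with $n=m=1$, $A=1$ and integer stock. The price is $p(\lambda)=r(\lambda)/\lambda$, which is decreasing. Put $p^*=p(c)$ and $\mu=r'(c)\in(0,p^*)$, and note that $a=Hc/2$. Let $G$ be a standard normal variable with density $\phi$ and distribution function $\Phi$.

**Theorem 7.1.** *For every fixed $k\ge0$, $\mathrm{Reg}_k(T)\sim K_kT^{1/(k+2)}$, where*
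$$K_0=p^*\sqrt c\;\phi\big(\Phi^{-1}(\mu/p^*)\big),\qquad K_k=(k+2)\Big[\frac{K_0^2\,a^k}4\prod_{i=3}^{k+2}\big(\mathbb E|G|^{2/i}\big)^i\Big]^{1/(k+2)} .$$

*Proof.* Let $L_k(x,T)$ be $TV(x/T)$ minus the optimal revenue from stock $x$ with $k$ changes. By Proposition 3.2, it suffices to prove that
$$T^{-1/(k+2)}L_k(x,T)\to K_k\quad\text{whenever }T\to\infty\text{ and }x/T\to c .$$
We use induction on $k$, and apply Section 3 with center $x/T$. By Theorems 4.1 and 6.1,
$$L_k(x,T)\asymp T^{1/(k+2)} \tag{13}$$
for large $T$, uniformly over $|x/T-c|\le2\delta$. In this proof, constants may depend on $k$ and $\delta$.

**Base Case.** Let $b=x/T$. A fixed rate $\lambda$ produces Poisson demand $\Pi$ with mean $\lambda T$, and its loss is
$$x\big(p(b)-p(\lambda)\big)+p(\lambda)\,\mathbb E(x-\Pi)^+ .$$
Write $\lambda=b+\zeta\sqrt{c/T}$. The loss is at least $x(p(b)-p(\lambda))$, and also at least $T(r(b)-r(\lambda))\ge Tr'(b)(b-\lambda)$. So a loss of $O(\sqrt T)$ forces $\zeta$ to be bounded.

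For bounded $\zeta$, the central limit theorem shows that the loss is
$$\sqrt{cT}\,\big[(p^*-\mu)\zeta+p^*\,\mathbb E(G-\zeta)^++o(1)\big].$$
The leading term is minimized at $\Phi(\zeta)=\mu/p^*$, where it equals $K_0\sqrt T$.

**Step Case.** Let $k\ge1$ and $\ell=T^{(k+1)/(k+2)}$. Then $T/\ell=\ell^{1/(k+1)}=T^{1/(k+2)}$ and $\ell\ge T^{2/3}$. By the inequality of arithmetic and geometric means,
$$Q(w):=\inf_{\theta>0}\Big\{\frac{aw^2}\theta+K_{k-1}\theta^{1/(k+1)}\Big\}=(k+2)(aw^2)^{\frac1{k+2}}\Big(\frac{K_{k-1}}{k+1}\Big)^{\frac{k+1}{k+2}} .$$
The stated constants satisfy $K_k=\mathbb EQ(G)$. Fix $M>1$ and $\varepsilon>0$.

*Upper bound.* Start at rate $x/T$. At remaining time $M\ell$, observe $W=Z_t/\sqrt{cT}$, which converges in law to $G$. Choose $\theta\in[1/M,M]$ to minimize the expression defining $Q(W)$. At remaining time $\theta\ell$, switch to a policy with $k-1$ further changes whose loss is within $1$ of optimal.

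By a maximal Poisson tail bound, $\sigma$ occurs by the time of this switch with probability at most $e^{-\Omega(T^{1/3})}$. That event contributes $o(1)$ to the loss. The remaining terms of (6) are bounded as follows.

* The integral of $J_t$ is $O(\log T)$.
* The integral of $\Delta_t$ over $\tau\ge M\ell$ has mean at most $CT/(M\ell)$.
* Over $\theta\ell\le\tau\le M\ell$, the process $Z$ moves by $O(\sqrt{M\ell})=o(\sqrt T)$ in $L^2$. By (8), the integral of $\Delta_t$ there has mean at most $(T/\ell)\big[(1+\varepsilon)\mathbb E(aW^2/\theta)+o(1)\big]$.
* At the switch, $b_t\to c$ in probability. By the induction hypothesis, (13) and bounded convergence, the continuation loss has mean $(T/\ell)\big[K_{k-1}\mathbb E\theta^{1/(k+1)}+o(1)\big]$.

Divide by $T/\ell$. Letting $T\to\infty$, then $M\to\infty$, then $\varepsilon\to0$ gives a limit superior of at most $\mathbb EQ(G)$.

*Lower bound.* Take a policy whose loss is within $1$ of optimal. By conditioning on its initial randomization, we may assume that its initial rate $\lambda$ is deterministic. Let $\rho$ be the earlier of $\sigma$ and its first change, and put $\theta=\tau_\rho/\ell$. By (6), its loss divided by $T/\ell$ is at least $\mathbb EY$, where
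$$Y=\frac\ell T\Big(\int_0^\rho\Delta_t\,dt+R_\rho\Big)\ge0 .$$
On $\{\rho<\sigma\}$ we have $R_\rho\ge L_{k-1}(X_\rho,\tau_\rho)$.

By (5) and (13), $\mathcal E=O(T/\ell)=o(\ell)$. So (3) shows that $\tau_\sigma/\ell\to0$ and $\theta D_\rho^4\to0$ in probability.

Continue the initial Poisson demand process $\Pi$ to time $T$, and let $W=(x-\Pi_T)/\sqrt{cT}$. Uniformly over times $t<\rho$ with $\tau\le M^2\ell$, we have $Z_t/\sqrt{cT}=W+o_P(1)$. We now combine (7), (13) and the induction hypothesis, using $T/\ell^2\to0$. Up to $o_P(1)$,
$$Y\ge\begin{cases}C^{-1}M^{1/(k+1)},&\theta>M,\\[2pt](1-\varepsilon)(1-\frac1M)\,a\,(W^2\wedge M)/\theta+K_{k-1}\theta^{1/(k+1)},&1/M\le\theta\le M,\\[2pt](1-\varepsilon)\,a\,(W^2\wedge M)(M-1),&\theta<1/M.\end{cases}$$
In the last two cases we integrated (7) over $\max(\theta,1/M)\,\ell\le\tau\le M^2\ell$.

Let $Q_M(|W|)$ be the minimum of the right side over $\theta$. The function $Q_M$ is bounded, continuous and nondecreasing, and $\liminf_{M\to\infty}Q_M\ge(1-\varepsilon)Q$ pointwise.

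Every subsequence has a further subsequence along which $\mathbb EW$ converges in $[-\infty,\infty]$. If the limit is infinite, then $|W|\to\infty$ in probability. If it is a finite number $\zeta$, then $\lambda\to c$ and $W$ converges in law to $\zeta+G$. Since $|\zeta+G|$ stochastically dominates $|G|$, both cases give
$$\liminf_{T\to\infty}\mathbb EY\ge\mathbb EQ_M(|G|).$$
Let $M\to\infty$ using Fatou's lemma, and then let $\varepsilon\to0$. ∎

## 8 Conclusion

We determined the order of the optimal regret for every budget of price changes in nondegenerate network pricing. For a single product, we found its leading constant whenever it diverges. Each of the first few changes lowers the exponent of the regret. Beyond order $\log T$ changes, the regret falls only in inverse proportion to the budget, and it becomes bounded at order $\log^2T$.

We have not determined exact constants for several resources. Our assumptions also exclude instances in which a resource has multiplier zero or a product has fluid rate zero. Those cases, and time-varying demand, are left open.

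## Appendix A: Omitted Proofs

*Proof of Lemma 4.2.* Differentiating under the integral gives
$$U'(w)=\tfrac12\int_0^1e^{-sw/2}(1-s)^{-1/2}\,ds. \tag{14}$$

(a) The substitution $s=1-t^2$ gives $u'(y)=2e^{-y^2/2}\int_0^ye^{t^2/2}dt$. Hence $u''+yu'=2$. Also $\mathcal A[y^2]=1+y^2$.

(b) By (14), $U'$ is positive and decreasing, with $U'(0)=1$, $U''(0)=-1/3$, and $U'(w)=1/w+O(w^{-2})$ as $w\to\infty$. This gives all the claims.

(c) By (14), $|U^{(i)}(w)|\le C(1+w)^{-i}$ for $i=1,2,3$. Apply the chain rule.

(d) We have $g''=2-u''=yu'=2y^2U'(y^2)$, which lies in $[0,2y^2]$. Moreover,
$$g(y)=\int_0^1\frac{e^{-sy^2/2}-1+sy^2/2}{s\sqrt{1-s}}\,ds,$$
and $(e^{-x}-1+x)/x^2$ is decreasing for $x>0$. The limit $1/6$ follows from $U''(0)=-1/3$.

(e) Near zero, $w-U(w)\sim w^2/6$. As $w\to\infty$,
$$U(w)=\int_0^1\frac{1-e^{-sw/2}}s\,ds+\int_0^1\frac{(1-s)^{-1/2}-1}s\,ds+o(1)=\log\frac w2+\gamma+\log4+o(1).$$
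These two expansions give the asymptotics of $F^*$. Since $F^*$ is continuous and positive on $(0,\infty)$, they imply $F^*\asymp F$. Finally, $(F^*)'(z)=1/U'(U^{-1}(z))-1$ is $O(z)$ near zero and $O(e^z)$ at infinity, which gives the bound on $(\log F^*)'$. ∎
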